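\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\id}{id}

\begin{document}

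\title{Linear bounds for relative rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a polynomial which is biased on a regular variety over a finite field has small rank modulo the equations of the variety, with linear bounds in both the hypothesis and the conclusion. Our method also answers a question of Lampert and Ziegler.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tablecontents

\section{Introduction}

Let $V$ be a finite-dimensional vector space over $\FF=\FF_q$ and let $\chi$ be a non-trivial additive character of $\FF$. The bias of a polynomial $P$ on a non-empty set $Z\subset V$ is
\[
\bias_Z(P)=\left|\EE_{x\in Z}\,\chi(P(x))\right|,
\]
and we omit the subscript when $Z=V$. Let $\cQ$ be a finite list of non-constant polynomials, with zero set $Z(\cQ)\subset V$. Write $P^\circ$ for the leading form of $P$. The \emph{relative rank} $\rk_\cQ(P)$ is the least $r\leq\infty$ for which there are forms $G_l,H_l$ of positive degree such that
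\[
P^\circ-G_1H_1-\dots-G_rH_r\in (Q^\circ:Q\in\cQ).
\]
In this paper we bound $\rk_\cQ(P)$ in terms of $\bias_{Z(\cQ)}(P)$, independently of the number of variables and of the number of equations in $\cQ$.

When $\cQ$ is empty the relative rank is the $h$-invariant, which Schmidt \cite{Sch} used to control exponential sums in the circle method. Green and Tao \cite{GT} showed that it is bounded in terms of the bias, the degree and $q$, if the characteristic exceeds the degree. Weyl differencing reduces this problem to multilinear forms $T$. Here the \emph{analytic rank} is $-\log_q\bias(T)$, and the \emph{partition rank} is the least number of terms needed to write $T$ as a sum of products of two multilinear forms in complementary non-empty sets of the vector variables. Let $\Phi_d(t)$ be the largest partition rank of a $k$-linear form with $2\leq k\leq d$ and analytic rank at most $t$, over any finite field, and put $\Phi_1=0$. Mili\'cevi\'c \cite{Mil} proved that
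\begin{equation}\label{eq:mil}
\Phi_d(t)\leq \alpha_d(1+t)^{\beta_d},
\end{equation}
where $\alpha_d,\beta_d$ are at most towers of exponentials in $d$ of bounded height, and Janzer \cite{Jan} obtained a similar result. After further progress by Cohen and Moshkovitz \cite{CM} and by Moshkovitz and Zhu \cite{MZ}, the conjectured bound
\begin{equation}\label{eq:CY}
\Phi_d(t)\leq \gamma_d\,t
\end{equation}
was recently established by Chen and Ye \cite[Thm.~1.1]{CY}, for a constant $\gamma_d\geq1$.

The relative problem was introduced by Lampert and Ziegler \cite{LZ}. A \emph{tower} of height $h$ is a list $\cQ=(\cQ_1,\dots,\cQ_h)$ whose layer $\cQ_i$ consists of $m_i\geq1$ polynomials of the same positive degree. Let $\cQ_{<i}$ be the union of the first $i-1$ layers and let $\rk_{\cQ_{<i}}(\cQ_i)$ be the least relative rank of a non-trivial linear combination of the leading forms in $\cQ_i$. The tower is \emph{$(A,B,s)$-regular} if
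\[
\rk_{\cQ_{<i}}(\cQ_i)>A(m_i+\dots+m_h+s)^B\qquad(1\leq i\leq h).
\]
The rank of a layer is allowed to be far smaller than the number of equations beneath it. Because of this, any system of forms lies in the ideal of a regular tower of polynomial size. Such relative regularisation underlies Lampert's work on small ideals \cite{Lam} and the polynomial bounds in Birch's theorem due to Lampert, Snowden and Ziegler \cite{LSZ}.

The main theorem of \cite{LZ} concerns polynomials of degree at most $d<\chr(\FF)$. It supplies constants $A,B$, depending on $d$ and $h$, such that
\begin{equation}\label{eq:LZ}
\bias_{Z(\cQ)}(P)\geq q^{-s}\quad\Longrightarrow\quad \rk_\cQ(P)\leq A(1+s)^B
\end{equation}
whenever $\cQ$ is $(A,B,s)$-regular. The constants come from a long induction and are given by recursively defined functions. Lampert and Ziegler ask in \cite[\S2]{LZ} whether they can be taken to be reasonable, for instance towers of exponentials of bounded height. Our main result shows that one can take $B=1$.

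\begin{theorem}\label{t:main}
For each $d\geq1$ there is a constant $C=C(d)$ with the following property. Assume that $\chr(\FF)>d$ and $s\geq1$. Let $\cQ$ be a $(C^h,1,s)$-regular tower of height $h$, consisting of polynomials of degree at most $d$. If $1\leq\deg P\leq d$ and $\bias_{Z(\cQ)}(P)\geq q^{-s}$, then
\[
\rk_\cQ(P)\leq Cs.
\]
\end{theorem}

We shall in fact transfer any bound in the absolute problem to the relative one. Throughout the paper we put
\[
K=2^{d2^{d+3}}.
\]

\begin{theorem}\label{t:transfer}
Assume that $\chr(\FF)>d$ and $s\geq1$. Let $\cQ$ be a tower of height $h$, consisting of polynomials of degree at most $d$, such that
\begin{equation}\label{eq:reg}
\rk_{\cQ_{<i}}(\cQ_i)>\Phi_d\left(K^{3dh}(m_i+\dots+m_h+s)\right)\qquad(1\leq i\leq h).
\end{equation}
If $1\leq\deg P\leq d$ and $\bias_{Z(\cQ)}(P)\geq q^{-s}$, then $\rk_\cQ(P)\leq\Phi_d(Ks)$.
\end{theorem}

The proof of Theorem~\ref{t:transfer} is self-contained. Inserting \eqref{eq:CY} gives Theorem~\ref{t:main} with $C=\gamma_dK^{3d}$. Inserting \eqref{eq:mil} instead, with $1+s$ in place of $s$, gives \eqref{eq:LZ} with $B=\beta_d$ and $A=\alpha_d(3K^{3dh})^{\beta_d}$ for $h\geq1$. This answers the question of Lampert and Ziegler affirmatively, whatever the size of $\gamma_d$.

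The size of the tower produced by regularisation depends on $B$. Since we may now take $B=1$, we obtain towers to which Theorem~\ref{t:main} applies at the following cost.

\begin{cor}\label{c:reg}
Assume that $\chr(\FF)>d$ and $s\geq1$. Any $m$ forms of positive degree at most $d$ lie in the ideal generated by a $(C^d,1,s)$-regular tower of height at most $d$, which consists of at most $(2C^d(m+s))^d$ forms of degree at most $d$.
\end{cor}

\begin{remark}
Neither linear bound in Theorem~\ref{t:main} can be improved in order of magnitude. For the conclusion, take $\cQ$ empty and $P=x_1y_1+\dots+x_sy_s$. For the hypothesis, let $q$ be odd, let $V=\FF_{q^m}^2$ and let $\cQ$ be the single layer formed by the $m$ coordinates of the product $xy$. Every non-trivial combination $\operatorname{Tr}(\lambda xy)$ has rank $m$. The quadratic form $P=\operatorname{Tr}(xy^q)$ vanishes on $Z(\cQ)$, and yet $\rk_\cQ(P)\geq m-1$, because $y\mapsto y^q-\lambda y$ has a kernel of dimension at most $1$.
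\end{remark}

The heart of the paper is a statement about multilinear forms, valid in every characteristic. Let $V_1,\dots,V_k$ be finite-dimensional $\FF$-vector spaces. A form of \emph{type} $I$, for $\emptyset\neq I\subset[k]=\{1,\dots,k\}$, is a multilinear form in $x_I=(x_i)_{i\in I}$. A \emph{system} $\cA$ is a finite list of forms $a$ of various types $I(a)$. A \emph{lift} of a form $T$ of type $[k]$ is a form
\[
T'(x)=T(x)+\sum_{a\in\cA}a(x_{I(a)})\,g_a(x_{[k]\setminus I(a)}),
\]
with each $g_a$ multilinear (constant if $I(a)=[k]$). Choose $M$ vectors at random in each $V_i$. We say that $\cA$ is \emph{$(M,\ve)$-uniform} if the product of the $k$ spans lies in $Z(\cA)$ with probability at most
\[
(1+\ve)\prod_{a\in\cA}q^{-M^{|I(a)|}}.
\]

\begin{theorem}\label{t:lift}
Let $k\geq1$, let $0<\ve\leq1$, and put $L=2^{k2^{k+1}}$ and $\Lambda=L^2$. If $\cA$ is $(2\Lambda,\ve)$-uniform, then every form $T$ of type $[k]$ has a lift $T'$ such that
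\[
\bias(T')\geq\bias_{Z(\cA)}(T)^{\Lambda}-10k\Lambda\sqrt\ve.
\]
\end{theorem}

The argument in \cite{LZ} re-proves the absolute theorem inside $Z(\cA)$, which entails gluing together many auxiliary varieties. We proceed differently, by evaluating $T$ on tensors of bounded rank that are annihilated by the ideal of $\cA$. On the one hand, such a tensor is a sum of boundedly many points of $Z(\cA)$, so that $T$ stays biased. On the other hand, an arbitrary point $x_1\otimes\dots\otimes x_k$ can be corrected to such a tensor by a linear map, built from a few base points. Solving multilinear equations linearly at a base point is familiar from \cite{CM,MZ}. It is used in \cite[\S4]{CY} to eliminate equations approximately, with an error proportional to their number. In our setting no such error can be tolerated.

\section{Overview of the argument}\label{s:overview}

All vector spaces are finite-dimensional over $\FF$, all averages are uniform, and $0<\ve\leq1$. We write $V_I=\bigotimes_{i\in I}V_i$ and $I^c=[k]\setminus I$, and view a form of type $I$ as a linear form on $V_I$. Tensor factors are always understood to be placed in their natural order. The rank of a tensor is the least number of decomposable tensors with that sum.

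The \emph{weight} of a list of $n$ equations is $q^n$ times the indicator function of its solution set. For a system $\cA$ with weight $\nu_\cA$, and a form $T$ of type $[k]$, we put
\[
\delta(\cA)=\EE\,\nu_\cA,\qquad N(T;\cA)=\EE\,\nu_\cA\,\chi(T).
\]
Averaging first over $x_k$, which runs through a subspace, shows that $N(T;\cA)\geq0$. Hence $N(T;\cA)=\delta(\cA)\bias_{Z(\cA)}(T)$.

We need a way of describing configurations of vectors on which the forms in $\cA$ satisfy prescribed linear relations.

\begin{definition}[Patterns]
A \emph{pattern} $\cW$ consists of vector spaces $U_1,\dots,U_k$ and a subspace $W_I\subset U_I$ for each non-empty $I\subset[k]$. Its \emph{size} is $\max_i\dim U_i$. A pattern $\cW'$ \emph{extends} $\cW$ if $U_i\subset U_i'$ and $W_I'\cap U_I=W_I$ for all $i$ and $I$. A tensor $\tau\in U_{[k]}$ is \emph{admissible} if $\tau\in W_I\otimes U_{I^c}$ for every non-empty $I$.
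\end{definition}

A point $x\in\prod_i\Hom(U_i,V_i)$ induces maps $U_I\to V_I$, which we also call $x$. Let $\cA[\cW]$ be the system on the spaces $\Hom(U_i,V_i)$ which consists of the forms $a(x(w))$, where $a\in\cA$ and $w$ runs over a basis of $W_{I(a)}$. Its weight does not depend on the bases. For $\tau\in U_{[k]}$ we put $T_\tau(x)=T(x(\tau))$. In this language $\cA$ is $(M,\ve)$-uniform precisely when $\delta(\cA[\cW])\leq1+\ve$ for the \emph{full} pattern $U_i=\FF^M$, $W_I=U_I$.

Theorem~\ref{t:lift} comes from estimating $N(T_\tau;\cA[\cW])$ in two ways. The lower bound holds for all admissible tensors and is proved in \S\ref{s:lower}.

\begin{proposition}\label{p:lower}
Let $\cW$ have size at most $L$ and let $\tau$ be admissible of rank at most $L$. If $\cA$ is $(2\Lambda,\ve)$-uniform, then
\[
N(T_\tau;\cA[\cW])\geq\bias_{Z(\cA)}(T)^\Lambda-7k\Lambda\sqrt\ve .
\]
\end{proposition}

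The upper bound requires a particular tensor, which we build in \S\ref{s:upper}.

\begin{proposition}\label{p:upper}
There exist a pattern $\cW$ of size at most $L$ and an admissible tensor $\tau$ of rank at most $L$ with the following property. If $\cA$ is $(2\Lambda,\ve)$-uniform and $k\ve<1$, then every $T$ has a lift $T'$ such that
\[
N(T_\tau;\cA[\cW])\leq\bias(T')+(k+2)\ve.
\]
\end{proposition}

To see the idea, suppose that $k=2$ and that $\cA$ consists of the coordinates of a bilinear map $\mathbf a$. Consider the phase $T(y_1,y_2)-T(b,c)$ on the variety $\mathbf a(y_1,y_2)=\mathbf a(b,c)$. For typical $b$ the map $\mathbf a(b,\cdot)$ has a right inverse $\sigma$, and we may solve for $c$. This leaves $y_1,y_2$ unconstrained, and up to a term not involving them the phase becomes the lift $T(y_1,y_2)-T(b,\sigma\mathbf a(y_1,y_2))$. In general a correction for one type of equation disturbs the others, and we must show that the corrections come to an end.

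\begin{proof}[Proof of Theorem~\ref{t:lift}]
If $k\ve\geq1$ the claimed lower bound is negative. Otherwise combine Propositions~\ref{p:lower} and~\ref{p:upper}.
\end{proof}

We turn to polynomials, assuming that $\chr(\FF)>d$. A polynomial $Q$ on $V$ of degree $e\leq d$ corresponds to a linear form $\widehat Q$ on $\Sym^e(\FF\oplus V)$, namely the one for which $\widehat Q((t,v)^e)$ is the homogenisation of $Q$. Let $U$ be a vector space with a linear form $z$. Each $x\in\Hom(U,V)$ gives a map $(z,x):U\to\FF\oplus V$, and for $w\in\Sym^eU$ we put
\[
Q_w(x)=\widehat Q\big((z,x)(w)\big).
\]
For example, $Q_{u^e}(x)=Q(x(u))$ if $z(u)=1$.

\begin{definition}
A list $\cQ$ is \emph{$(M,\ve)$-equidistributed} if the following holds for every pair $(U,z)$ with $\dim U\leq M$. For all constants $c_{Q,w}$, the weight of the equations $Q_w(x)=c_{Q,w}$, where $Q\in\cQ$ and $w$ runs over a basis of $\Sym^{\deg Q}U$, has mean in $[1-\ve,1+\ve]$.
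\end{definition}

Summing over the remaining constants, one gets the same estimate when each $w$ only runs over a linearly independent set. In \S\ref{s:weyl} we combine Theorem~\ref{t:lift} with Weyl differencing to prove the next result.

\begin{proposition}\label{p:weyl}
Let $s\geq1$ and let $\cQ$ be a $(K,q^{-Ks})$-equidistributed list of non-constant polynomials of degree at most $d$. If $1\leq\deg P\leq d$ and $\bias_{Z(\cQ)}(P)\geq q^{-s}$, then $\rk_\cQ(P)\leq\Phi_d(Ks)$.
\end{proposition}

Theorem~\ref{t:transfer} follows at once from this and the proposition below, which is proved in \S\ref{s:towers} along with Corollary~\ref{c:reg}.

\begin{proposition}\label{p:tower}
A tower which satisfies the hypotheses of Theorem~\ref{t:transfer} is $(K,q^{-Ks})$-equidistributed.
\end{proposition}

\section{Counting on multilinear varieties}\label{s:count}

We start with two inequalities in the style of Lovett \cite{Lov}, including the short proofs.

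\begin{lemma}\label{l:basic}
\begin{enumerate}
\item If $\cA'$ is a sublist of the system $\cA$, then $1\leq\delta(\cA')\leq\delta(\cA)$.
\item If $\cA$ is $(M,\ve)$-uniform and $\cW$ has size at most $M$, then $1\leq\delta(\cA[\cW])\leq1+\ve$.
\item If $P=\sum_{I\subset[k]}P_I$, where $P_\emptyset$ is constant and otherwise $P_I$ has type $I$, then $\bias(P)\leq\bias(P_{[k]})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the equations $a(x)=c_a$ for $a\in\cA$. With the other variables fixed, those involving $x_1$ are linear in $x_1$. Hence the number of solutions does not decrease if we replace $c_a$ by $0$ whenever $1\in I(a)$. Repeating this for $x_2,\dots,x_k$, we see that there are at most $|Z(\cA)|$ solutions. Summing over the values of the forms outside $\cA'$ gives $\delta(\cA')\leq\delta(\cA)$. The empty list has $\delta=1$, and so (1) follows.

For (2), after adding dummy variables and choosing suitable bases, $\cA[\cW]$ is a sublist of the system attached to the full pattern of size $M$.

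For (3), averaging over $x_1$ bounds $\bias(P)$ by the probability that the coefficient of $x_1$ vanishes. This probability equals $\bias(\sum_{I\ni1}P_I)$. Now repeat with $x_2,\dots,x_k$.
\end{proof}

The next result lets us add or remove variables. It plays the part of the Fubini lemma in \cite{LZ}.

\begin{lemma}\label{l:moment}
Let $X,X'$ be finite sets, let $Z\subset X$ and $Z'\subset Z\times X'$, and let $c,c'>0$. Put $\nu=c1_Z$ and $\nu'=c'1_{Z'}$. Let $\nu''$ be $c'^2/c$ times the indicator function of $Z'\times_XZ'$ in $X\times X'\times X'$. If $\nu,\nu',\nu''$ all have mean in $[1-\ve,1+\ve]$, then
\[
|\EE\,\nu'F-\EE\,\nu F|\leq3\sqrt\ve
\]
for every function $F$ on $X$ with $|F|\leq1$.
\end{lemma}

\begin{proof}
Put $g(x)=c^{-1}\EE_{x'}\nu'(x,x')$. Then $\EE\,\nu'F=\EE\,\nu gF$ and
\[
\EE\,\nu(g-1)^2=\EE\,\nu''-2\EE\,\nu'+\EE\,\nu\leq4\ve.
\]
Since $\EE\,\nu\leq2$, the lemma follows from Cauchy's inequality.
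\end{proof}

\begin{cor}\label{c:extend}
Let $\cA$ be $(2M,\ve)$-uniform and let $\cW'$ be an extension of $\cW$ of size at most $M$. Then for every $\tau\in U_{[k]}$ we have
\[
|N(T_\tau;\cA[\cW'])-N(T_\tau;\cA[\cW])|\leq3\sqrt\ve.
\]
\end{cor}

\begin{proof}
Write $U_i'=U_i\oplus D_i$ and put $U_i''=U_i\oplus D_i\oplus D_i$. There are two copies of $U_I'$ in $U_I''$, which meet in $U_I$. The corresponding copies of $W_I'$ therefore meet in $W_I$, and their sum $W_I''$ has dimension $2\dim W_I'-\dim W_I$. It follows that the weights of $\cA[\cW]$, $\cA[\cW']$ and $\cA[\cW'']$ are related as in Lemma~\ref{l:moment}. Their means are controlled by Lemma~\ref{l:basic}(2).
\end{proof}

Lovett \cite[Thm.~1.5]{Lov} showed that analytic rank is subadditive. We need a relative form of this.

\begin{lemma}\label{l:subadd}
Let $\cB$ be a $(2,\ve)$-uniform system and let $T_1,T_2$ have type $[k]$. Then
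\[
N(T_1+T_2;\cB)\geq N(T_1;\cB)N(T_2;\cB)-k\ve.
\]
\end{lemma}

\begin{proof}
For $0\leq j\leq k$, consider pairs of points $x,x'$ with $x_i=x_i'$ for $i\leq j$. Let $\cB_j$ consist of the forms $a(x)$ for all $a\in\cB$, together with the forms $a(x')$ for $I(a)\not\subset[j]$. Lemma~\ref{l:basic}(2) gives $\delta(\cB_j)\leq1+\ve$. Put $N_j=N(T_1(x)+T_2(x');\cB_j)$. Then $N_0=N(T_1;\cB)N(T_2;\cB)$ and $N_k=N(T_1+T_2;\cB)$. Thus it is enough to show that $N_{j-1}\leq N_j+\ve$.

The forms whose type omits $j$ are the same in $\cB_{j-1}$ and $\cB_j$. Let $\mu$ be their weight. Fix all the variables with index other than $j$. The remaining forms of $\cB_{j-1}$ confine $x_j$ and $x_j'$ to subspaces $Y,Y'\subset V_j$. The average $g$ of their weight over $x_j,x_j'$ is at least $1$, since they are linear forms. Let $E$ be the event that $T_1$ vanishes on $Y$ and $T_2$ vanishes on $Y'$. Then
\[
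N_{j-1}=\EE\,\mu g1_E\leq\EE\,\mu1_E+\EE\,\mu(g-1)\leq\EE\,\mu1_E+\ve,
\]
because $\EE\,\mu g=\delta(\cB_{j-1})$ and $\EE\,\mu\geq1$.

In $\cB_j$ the variable $x_j$ is confined to $Y\cap Y'$, on which the phase vanishes if $E$ occurs. So the weighted average over $x_j$ is at least $1$ on $E$, and it is always non-negative. Hence $N_j\geq\EE\,\mu1_E$.
\end{proof}

\section{Admissible tensors: the lower bound}\label{s:lower}

We first show that an admissible tensor becomes a sum of admissible decomposable tensors, once the pattern has been extended.

\begin{lemma}\label{l:decomp}
Let $\cW$ have size at most $L$ and let $\tau$ be admissible of rank at most $L$. Then there is an extension $\cW'$ of size at most $\Lambda$, such that $\tau$ is a sum of at most $\Lambda$ tensors $u_1\otimes\dots\otimes u_k$ with $\bigotimes_{i\in I}u_i\in W_I'$ for every non-empty $I$.
\end{lemma}

\begin{proof}
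Let $\alpha_I:U_I\to E_I=U_I/W_I$ be the quotient map. We shall enlarge the $U_i$ and extend the maps $\alpha_I$, keeping the targets $E_I$ fixed. The kernels then define an extension of $\cW$, for which $\tau$ is still admissible.

We treat the sets $I$ one at a time. Suppose that the current spaces have dimension at most $n$ and that
\[
\tau=\sum_{j=1}^nu_{j,1}\otimes\dots\otimes u_{j,k},
\]
where $\alpha_J(\bigotimes_{i\in J}u_{j,i})=0$ for all $j$ and all sets $J$ already treated. We claim that a further set $I$ can be treated at the cost of replacing $n$ by $3kn$. This will suffice, since $(3k)^{2^k}\leq L$.

Relabel so that $I=\{1,\dots,m\}$, and put $e_j=\alpha_I(u_{j,1},\dots,u_{j,m})$. For $i<m$ we adjoin a new vector $b_i$ to $U_i$, with coordinate function $\beta_i$. To $U_m$ we adjoin new vectors $f_{j,r}$ for $1\leq j\leq n$ and $1\leq r<m$, together with an isomorphic copy $\sigma(E)$ of the span $E$ of the $e_j$. Let $v\mapsto\bar v$ be the projection which kills everything that was adjoined. For $J\neq I$, extend $\alpha_J$ by composing it with these projections. Extend $\alpha_I$ by putting
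\begin{align*}
\alpha_I(v_1,\dots,v_{m-1},u)&=\alpha_I(\bar v_1,\dots,\bar v_{m-1},u),\\
\alpha_I(v_1,\dots,v_{m-1},f_{j,r})&=\beta_1(v_1)\cdots\beta_r(v_r)\,\alpha_I(u_{j,1},\dots,u_{j,r},\bar v_{r+1},\dots,\bar v_{m-1},u_{j,m}),\\
\alpha_I(v_1,\dots,v_{m-1},\sigma(e))&=\beta_1(v_1)\cdots\beta_{m-1}(v_{m-1})\,e,
\end{align*}
for $u$ in the old space $U_m$ and $e\in E$.

Fix $j$ and drop it from the notation. Put $f_0=u_m$ and, for $0\leq r<m$, let
\[
\rho_r=b_1\otimes\dots\otimes b_r\otimes u_{r+1}\otimes\dots\otimes u_{m-1}\otimes f_r\otimes u_{m+1}\otimes\dots\otimes u_k.
\]
Let $\rho_m$ be obtained from $\rho_{m-1}$ by replacing $f_{m-1}$ with $\sigma(e)$. Thus $\rho_0$ is the $j$th term of $\tau$. For $1\leq r<m$ the tensors $\rho_{r-1}$ and $\rho_r$ differ only in positions $r$ and $m$, where we use the identity
\[
u_r\otimes f_{r-1}-b_r\otimes f_r=(u_r+b_r)\otimes(f_{r-1}-f_r)+u_r\otimes f_r-b_r\otimes f_{r-1}.
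\]
With the other positions filled as in $\rho_r$, the map $\alpha_I$ takes the value $e$ on $u_r\otimes f_{r-1}$ and on $b_r\otimes f_r$, and it vanishes on $u_r\otimes f_r$ and on $b_r\otimes f_{r-1}$. Hence $\rho_{r-1}-\rho_r$ is a sum of three decomposable tensors, on each of which $\alpha_I$ vanishes. Likewise $\rho_{m-1}-\rho_m$ is a single such tensor.

The sum over $j$ of the tensors $\rho_m$ is zero, since $(\alpha_I\otimes\id)\tau=0$. We have therefore written $\tau$ as a sum of $(3m-2)n$ decomposable tensors on which $\alpha_I$ vanishes. In each one that arises from the index $j$, the $i$th factor projects to a multiple of $u_{j,i}$, for every $i$. So $\alpha_J$ still vanishes on it for the sets $J$ already treated. The new dimensions are at most $(k+1)n$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
Take $\cW'$ from Lemma~\ref{l:decomp} and put $\cB=\cA[\cW']$. Applying Lemma~\ref{l:basic}(2) to the pattern with spaces $U_i'\otimes\FF^2$ and $W_I'\otimes(\FF^2)^{\otimes I}$, we see that $\cB$ is $(2,\ve)$-uniform.

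Let $b=\bias_{Z(\cA)}(T)$ and $\beta=\max\{0,b-3\sqrt\ve\}$. If $\rho=u_1\otimes\dots\otimes u_k$ is a non-zero term in the decomposition of $\tau$, then $\cW'$ extends the full pattern on the lines $\FF u_i$. Corollary~\ref{c:extend} yields $N(T_\rho;\cB)\geq N(T;\cA)-3\sqrt\ve$, whence $N(T_\rho;\cB)\geq\beta$. Repeated use of Lemma~\ref{l:subadd} now gives
\[
N(T_\tau;\cB)\geq\beta^\Lambda-k\Lambda\ve\geq b^\Lambda-3\Lambda\sqrt\ve-k\Lambda\ve.
\]
By Corollary~\ref{c:extend} we may return from $\cW'$ to $\cW$ with a further loss of $3\sqrt\ve$.
\end{proof}

\section{Admissible tensors: the upper bound}\label{s:upper}

In this section we prove Proposition~\ref{p:upper}. Each space $U_i$ will have a basis made up of three kinds of symbols. There is one \emph{input} $y_i$. There is a \emph{base symbol} $b_i^I$ for each $I\subset[k]$ with $i\in I$ and $i\neq\max I$. Finally there are \emph{corrections}, which will be adjoined in stages. A \emph{monomial} is a tensor product of symbols. Let $B_i$ be the span of the base symbols in $U_i$, and write
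\[
b^I=\bigotimes_{i\in I,\ i\neq\max I}b_i^I,
\]
an empty product being $1\in\FF$. We grade everything by $\mathbb Z_{\geq0}^k$, giving $y_i$ the $i$th unit vector as its degree and giving base symbols degree $0$.

We begin with $U_i=\FF y_i\oplus B_i$, with $W_J=B_J$ and with $\tau=y_1\otimes\dots\otimes y_k$. At every stage each $W_J$ will be a graded subspace containing $B_J$, each correction will have non-zero degree, and $\tau$ will be homogeneous of degree $(1,\dots,1)$. The \emph{error} $e_J$ is the image of $\tau$ in $(U_J/W_J)\otimes U_{J^c}$. We wish to make all the errors vanish.

A \emph{step of type $I$} is the following operation. Let $m=\max I$ and let $E$ be the smallest subspace of $U_I/W_I$ such that $e_I\in E\otimes U_{I^c}$. It is graded, and its dimension is at most the rank of $\tau$. Choose homogeneous elements $w_1,\dots,w_n\in U_I$ whose classes form a basis of $E$. Their degrees are non-zero, because the part of $U_I$ of degree $0$ is $B_I$. Choose linear forms $\phi_l$ on $U_I$ which vanish on $W_I$ and are dual to the $w_l$. Then
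\begin{equation}\label{eq:cong}
\tau\equiv\sum_{l=1}^nw_l\otimes z_l \bmod{W_I\otimes U_{I^c}},\qquad\text{where } z_l=(\phi_l\otimes\id)\tau.
\end{equation}
Adjoin corrections $c_1,\dots,c_n$ to $U_m$, where $c_l$ has the same degree as $w_l$. We say that they have type $I$. For each $l$, each $J\ni m$ and each monomial $\beta\in B_{J\setminus\{m\}}$, adjoin to $W_J$ the element
\begin{equation}\label{eq:rel}
\begin{cases}
b^I\otimes c_l-w_l&\text{if $J=I$ and $\beta=b^I$,}\\
\beta\otimes c_l&\text{otherwise.}
\end{cases}
\end{equation}
Finally, replace $\tau$ by
\begin{equation}\label{eq:new}
\tau-\sum_{l=1}^nb^I\otimes c_l\otimes z_l.
\end{equation}
The sum here is the image of $\tau$ under a linear map that takes decomposable tensors to decomposable tensors. Thus the rank of $\tau$ at most doubles.

A \emph{sweep} consists of one step of each non-empty type, in any order.

\begin{lemma}\label{l:terminate}
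After $2k-1$ sweeps the tensor $\tau$ is admissible. Its rank and the size of the pattern are at most $L$.
\end{lemma}

\begin{proof}
Assign the \emph{score} $2$ to inputs, $1$ to corrections and $0$ to base symbols. The score of a monomial is the sum of the scores of its factors. Let $\ell_J$ be the largest score of a monomial of $U_{J^c}$ that occurs in $e_J$, with $\ell_J=-\infty$ if $e_J=0$. We claim that a step of type $I$ has the following effect.
\begin{enumerate}
\item It makes $e_I$ vanish.
\item If $J\cap I=\emptyset$, it does not increase $\ell_J$.
\item If $J\cap I\neq\emptyset$ and $J\neq I$, the new value of $\ell_J$ is at most $\max\{\ell_J,\ell_I-1\}$.
\end{enumerate}
Enlarging the pattern does not increase any $\ell_J$, so only the sum in \eqref{eq:new} matters. Part (1) follows from \eqref{eq:cong} and \eqref{eq:rel}.

For (2), the change in $e_J$ is obtained by applying $-\sum_l(b^I\otimes c_l)\phi_l$ to the factors of $e_J$ indexed by $I$. This map kills the monomials of score $0$, which lie in $B_I\subset W_I$. Its image is spanned by monomials of score $1$. Hence it does not increase scores.

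For (3), every monomial of $z_l$ occurs in $e_I$. So the sum in \eqref{eq:new} is a combination of monomials $b^I\otimes c_l\otimes z$ of score at most $\ell_I+1$. Let $v$ be the part of such a monomial indexed by $J$. If $v$ has score $0$, then $v\in B_J\subset W_J$. If $v$ has score $1$, it consists of one correction and some base symbols. By \eqref{eq:rel} it lies in $W_J$, unless the correction has type $J$ and the base symbols are those of $b^J$. The exception cannot occur, since $J$ meets $I$ and so $v$ contains either $c_l$ or some $b_i^I$. Thus the monomial contributes to $e_J$ only if $v$ has score at least $2$. In that case its part indexed by $J^c$ has score at most $\ell_I-1$. This proves the claim.

Let $\ell=\max_J\ell_J$ at the start of a sweep. By the claim, all the $\ell_J$ remain at most $\ell$ during the sweep, and $\ell_J\leq\ell-1$ from the step of type $J$ onwards. Initially $\ell\leq2k-2$. Scores are non-negative, so all the errors vanish after $2k-1$ sweeps.

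There have been $n_0=(2k-1)(2^k-1)$ steps. Hence the rank of $\tau$ and the number of corrections are both at most $2^{n_0}$. It remains to note that $1+2^k+2^{n_0}\leq L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:upper}]
We use the pattern $\cW$ and the tensor $\tau$ from Lemma~\ref{l:terminate}. The monomials of $B_J$ and the elements \eqref{eq:rel} form a basis of $W_J$. Indeed, they are independent because the monomials $\beta\otimes c_l$ are distinct and $w_l$ only involves symbols from earlier steps.

We call the restriction of $x\in\prod_i\Hom(U_i,V_i)$ to the spaces $B_i$ its \emph{base}. Let $\mu$ be the weight of the equations coming from the spaces $B_J$, which only involve the base. For $m\in[k]$, the base determines a linear map
\[
D_m:V_m\to\FF^{n_m},\qquad v\mapsto\big(a(x(\beta)\otimes v)\big)_{a,\beta}.
\]
Here $a\in\cA$ has $m\in I(a)$, and $\beta$ runs over the monomials of $B_{I(a)\setminus\{m\}}$. Call the base \emph{good} if all the $D_m$ are surjective.

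The equations for the base, together with $D_m(v)=0$ for one more vector $v$, come from a pattern of size at most $2\Lambda$. Hence Lemma~\ref{l:basic} gives
\[
1\leq\EE\,\mu\leq\EE\,\mu\,q^{\dim\operatorname{coker}D_m}\leq1+\ve.
\]
It follows that the bases with $D_m$ not surjective contribute at most $\ve$ to $\EE\,\mu$. Therefore
\begin{equation}\label{eq:good}
0<1-k\ve\leq\EE\,\mu1_{\mathrm{good}}\leq1+\ve.
\end{equation}

Fix a good base with $\mu\neq0$, and a right inverse for each $D_m$. Let $\mathbf a_I$ be the vector of all forms of type $I$ in $\cA$. Consider a correction $c=c_l$ of type $I$, with $w=w_l$ and $m=\max I$. The $n_m$ equations coming from \eqref{eq:rel} say that $D_m(x(c))$ is equal to $\mathbf a_I(x(w))$ in the coordinates $(a,b^I)$ with $I(a)=I$, and vanishes in all the others. Their solutions are
\begin{equation}\label{eq:solve}
x(c)=\sigma_I\big(\mathbf a_I(x(w))\big)+\kappa_c\qquad(\kappa_c\in\ker D_m),
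\end{equation}
where $\sigma_I$ is the restriction of the right inverse to those coordinates. Taking the corrections in order, we find that the points of $Z(\cA[\cW])$ with this base are parametrised by arbitrary vectors $v_i=x(y_i)\in V_i$ and the $\kappa_c$. Moreover $q^{n_m}|\ker D_m|=|V_m|$, so the weight of $\cA[\cW]$ has conditional mean $\mu$ given a good base. By \eqref{eq:good}, the other bases contribute at most $(k+1)\ve$ to $\delta(\cA[\cW])$. We conclude that
\begin{equation}\label{eq:almost}
N(T_\tau;\cA[\cW])\leq(1+\ve)\left|\EE_{v_1,\dots,v_k}\chi\big(T(x(\tau))\big)\right|+(k+1)\ve
\end{equation}
for some good base and some choice of the $\kappa_c$, which we now fix.

Let $x^*$ be the point with the same base and the same $v_i$, but with all $\kappa_c=0$. Suppose that $u$ is homogeneous of degree $\gamma$. By induction on the steps, \eqref{eq:solve} shows that $x(u)$ is a polynomial in $v_1,\dots,v_k$ whose terms have multidegree at most $\gamma$ in each coordinate, and that its part of multidegree $\gamma$ is $x^*(u)$. Here we use the fact that corrections have non-zero degree. In particular $T(x(\tau))$ has the shape required in Lemma~\ref{l:basic}(3), with multilinear part $T'=T(x^*(\tau))$. The right hand side of \eqref{eq:almost} is therefore at most $\bias(T')+(k+2)\ve$.

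It remains to check that $T'$ is a lift of $T$. Define an endomorphism of $V_{[k]}=V_I\otimes V_{I^c}$ by
\[
\pi_I(\xi\otimes\eta)=\xi\otimes\eta-x(b^I)\otimes\sigma_I(\mathbf a_I(\xi))\otimes\eta.
\]
Since $\mathbf a_I\circ x^*$ vanishes on $W_I$, it follows from \eqref{eq:cong}, \eqref{eq:new} and \eqref{eq:solve} that a step of type $I$ replaces $x^*(\tau)$ by $\pi_I(x^*(\tau))$. Thus $T'=T\circ\pi$, where $\pi$ is a composition of maps $\pi_I$. For any form $S$ of type $[k]$, the form $S\circ\pi_I$ is visibly a lift of $S$. A lift of a lift is a lift, and the proof is complete.
\end{proof}

\section{Weyl differencing on a variety}\label{s:weyl}

We now prove Proposition~\ref{p:weyl}. Put $k=\deg P$ and $\ve=q^{-Ks}$. Let $\Lambda$ be attached to $k$ as in Theorem~\ref{t:lift}, and note that $K\geq2^{k+4}\Lambda$. Let $T$ be the $k$-fold difference of $P$, which is the symmetric $k$-linear form with $T(v,\dots,v)=k!P^\circ(v)$. Let $\cA$ be the system on $V_1=\dots=V_k=V$ consisting of the forms
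\[
\widehat Q\Big(\prod_{i\in I}(0,v_i)\Big)\qquad(Q\in\cQ,\ I\subset[k],\ |I|=\deg Q).
\]
The equidistribution of $\cQ$, with $\dim U=2k\Lambda$ and $z=0$, shows that $\cA$ is $(2\Lambda,\ve)$-uniform.

We shall use the following analogue of Corollary~\ref{c:extend}. Let $U_0\subset U$, where $\dim U\leq K/2$ and $U$ carries a linear form $z$. Let $W_Q\subset\Sym^{\deg Q}U$ be subspaces. Let $\nu'$ be the weight of the equations $Q_w=0$ for $w$ in a basis of $W_Q$. Let $\nu$ be the corresponding weight for the spaces $W_Q\cap\Sym^{\deg Q}U_0$. Then
\begin{equation}\label{eq:fubini}
|\EE\,\nu'F-\EE\,\nu F|\leq3\sqrt\ve
\end{equation}
for all functions $F$ on $\Hom(U_0,V)$ with $|F|\leq1$. To see this, glue two copies of $(U,z)$ along $U_0$. The two copies of $\Sym^eU$ meet in $\Sym^eU_0$, so the sums of the two copies of the $W_Q$ give the weight $\nu''$ in Lemma~\ref{l:moment}.

\begin{lemma}\label{l:weyl}
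We have $\bias_{Z(\cA)}(T)\geq q^{-2^{k+2}s}$.
\end{lemma}

\begin{proof}
For $0\leq r\leq k$, let $U^{(r)}$ have basis $u_0,u_1,\dots,u_k,u_1',\dots,u_r'$. Let $z$ take the value $1$ at $u_0$ and $0$ at the other basis vectors. Let $\nu_r$ be the weight of the equations $Q_w(x)=0$, where $Q\in\cQ$ and $w$ runs over the monomials of degree $\deg Q$ that are not divisible by any $u_iu_i'$. Put
\[
F_0=\chi\big(P(x(u_0+u_1+\dots+u_k))\big).
\]
Let $F_r$ be the product of $F_{r-1}$ with the complex conjugate of the function obtained from it on replacing $u_r$ by $u_r'$. We write $S_r=|\EE\,\nu_rF_r|$.

Applying \eqref{eq:fubini} with $U_0$ spanned by $u_0+\dots+u_k$, we get
\[
S_0\geq(1-\ve)q^{-s}-3\sqrt\ve\geq\tfrac12q^{-s}.
\]
Next, write $\nu_{r-1}=\mu\mu'$, where $\mu'$ is the weight of the equations whose monomial is divisible by $u_r$. Cauchy's inequality gives
\[
S_{r-1}^2\leq\EE\,\mu\cdot\EE\,\mu\left|\EE_{x(u_r)}\mu'F_{r-1}\right|^2=\EE\,\mu\cdot S_r\leq2S_r.
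\]
Hence $S_k\geq(S_0/2)^{2^k}\geq\eta$, where $\eta=q^{-3\cdot2^ks}$.

We have $F_k=\chi(T(v_1,\dots,v_k))$, with $v_i=x(u_i-u_i')$. We now apply \eqref{eq:fubini} with $U_0$ spanned by the $u_i-u_i'$. Since $\chr(\FF)>d$, the span $W_Q$ of the monomials in $\nu_k$ is the common kernel of the operators $\partial^2/\partial u_i\partial u_i'$. A polynomial in the differences $u_i-u_i'$ lies in this kernel precisely when it has degree at most $1$ in each of them. So the weight $\nu$ in \eqref{eq:fubini} is $\nu_\cA$, and
\[
N(T;\cA)\geq\eta-3\sqrt\ve\geq\eta/2.
\]
The lemma follows on dividing by $\delta(\cA)\leq2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:weyl}]
Put $\theta=q^{-2^{k+2}\Lambda s}$. Then $\sqrt\ve\leq\theta^2$ and $20k\Lambda\theta\leq1$. By Theorem~\ref{t:lift} and Lemma~\ref{l:weyl}, there is a lift $T'$ of $T$ with
\[
\bias(T')\geq\theta-10k\Lambda\theta^2\geq\theta/2\geq q^{-Ks}.
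\]
If $k=1$ this forces $T'=0$. Otherwise $T'$ has partition rank at most $\Phi_d(Ks)$. On the diagonal $v_1=\dots=v_k$, the forms in $\cA$ become the leading forms $Q^\circ$. Hence $T'(v,\dots,v)$ is congruent to $k!P^\circ(v)$ modulo the ideal that they generate. Since $k!\neq0$ in $\FF$, we deduce that $\rk_\cQ(P)\leq\Phi_d(Ks)$.
\end{proof}

\section{Regular towers}\label{s:towers}

As in \cite{LZ}, we count points on a tower by Fourier analysis, one layer at a time.

\begin{proof}[Proof of Proposition~\ref{p:tower}]
Put $M_i=K^{h-i+1}$ and $n_i=K^{dh}m_i$. Define $s_h=Ks$ and
\[
s_{i-1}=K(s_i+n_i+2)\qquad(1\leq i\leq h).
\]
Since $n_i+2\leq3n_i$, we have
\begin{equation}\label{eq:si}
s_{i-1}\leq K^{h+1}s+3K^{(d+1)h}(m_i+\dots+m_h)\leq K^{3dh}(m_i+\dots+m_h+s).
\end{equation}
We prove by induction on $i$ that the first $i$ layers are $(M_i,q^{-s_i})$-equidistributed. The case $i=0$ is trivial and the case $i=h$ is the proposition.

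Let $i\geq1$ and fix $(U,z)$ with $\dim U\leq M_i$, together with constants $c_{Q,w}$. Let $\cR$ be the list of polynomials $Q_w-c_{Q,w}$ on $\Hom(U,V)$ with $Q\in\cQ_{<i}$. Let $\cR'$ be the corresponding list with $Q\in\cQ_i$. It has at most $n_i$ members.

Let $\xi$ be a linear form on $U$. Under the substitution $x=\xi\otimes v$, the part of $Q_w$ of degree $e=\deg Q$ becomes $w(\xi)Q^\circ(v)$. If $w\neq0$ then $w(\xi)\neq0$ for some $\xi$, because $e<q$. This shows that $Q_w$ has degree exactly $e$. It also shows that any non-trivial combination of the leading forms in $\cR'$ specialises to a non-trivial combination of those in $\cQ_i$, while the leading forms in $\cR$ specialise to multiples of those in $\cQ_{<i}$. Hence \eqref{eq:reg} and \eqref{eq:si} give
\begin{equation}\label{eq:rankR}
\rk_\cR(\cR')\geq\rk_{\cQ_{<i}}(\cQ_i)>\Phi_d(s_{i-1}).
\end{equation}

We claim that $\cR$ is $(K,q^{-s_{i-1}})$-equidistributed. Take $(U',z')$ with $\dim U'\leq K$. Since $\chr(\FF)>e$, symmetrisation gives a linear map
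\[
\Sym^eU\otimes\Sym^eU'\to\Sym^e(U\otimes U'),\qquad w\otimes w'\mapsto w*w',
\]
with $u^e*u'^e=(u\otimes u')^e$. It is injective, since the natural map in the other direction is a left inverse. Identify $\Hom(U',\Hom(U,V))$ with $\Hom(U\otimes U',V)$ and equip $U\otimes U'$ with $z\otimes z'$. Then $(Q_w)_{w'}=Q_{w*w'}$, as one checks on $e$th powers. Subtracting a constant from $Q_w$ only changes this by a constant. The claim now follows from the induction hypothesis, since $\dim(U\otimes U')\leq M_{i-1}$.

By \eqref{eq:rankR} and Proposition~\ref{p:weyl}, every non-trivial linear combination of the members of $\cR'$ has bias less than $q^{-s_i-n_i-2}$ on $Z(\cR)$. By orthogonality of characters, the weight of $\cR'$ has mean within $q^{-s_i-2}$ of $1$ on $Z(\cR)$. The weight of $\cR$ has mean within $q^{-s_{i-1}}\leq q^{-s_i-2}$ of $1$. So the weight of all the equations together has mean within $3q^{-s_i-2}\leq q^{-s_i}$ of $1$, which completes the induction.
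\end{proof}

Finally we run the regularisation procedure of \cite{LZ}, always retaining the factor of smaller degree.

\begin{proof}[Proof of Corollary~\ref{c:reg}]
Put $A=C^d$ and arrange the forms in layers of increasing degree. Suppose that the tower is not $(A,1,s)$-regular. Then, for some $e$, a non-trivial combination of the forms of degree $e$ is congruent to $G_1H_1+\dots+G_rH_r$ modulo the forms of smaller degree. Here $r\leq A(n+s)$, where $n$ is the number of forms of degree at least $e$, and we may assume that $\deg G_l\leq e/2$. Delete one form that occurs in the combination and adjoin the $G_l$. The ideal does not decrease, and we repeat.

Define $N_1=m$ and $N_{j+1}=m+AN_j(N_j+s)$. A new form of degree greater than $d/2^{j+1}$ can only come from deleting a form of degree greater than $d/2^j$. By induction, at most $N_j$ forms of degree greater than $d/2^j$ ever appear. Since $N_{j+1}+s\leq2A(N_j+s)^2$, we have
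\[
N_j\leq\big(2A(m+s)\big)^{2^{j-1}}.
\]
Taking $j$ with $2^{j-1}\leq d<2^j$ accounts for all the forms. Thus the procedure stops, and the resulting regular tower has at most $(2A(m+s))^d$ members.
\end{proof}

\end{document}
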